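\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\rank}{\operatorname{rank}}

\title{A Short Proof for Distributed Workload (Re-)Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A networked system can save traffic by placing processes that communicate on
the same server. When the communication pattern is learned online, the
difficulty is to do so with few migrations. For $n$ processes and $\ell$
servers of capacity $(1+\eps)n/\ell$, Henzinger, Neumann and Schmid gave a
distributed $O((\ell\log\ell\log n)/\eps)$-competitive algorithm. We prove
their theorem with a two-step algorithm and a one-page analysis. The proof
rests on one count: until the first rebalancing, the algorithm moves at most
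four times as many distinct processes as the optimum. It yields the better
ratio $20\ell\log_2(n/\ell)/\eps$, which is asymptotically optimal among
deterministic algorithms for small constant~$\eps$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Applications that span many servers put a heavy load on the network between
them. Virtualization offers a remedy, since communication partners can be
migrated to a common server. Migrations are expensive, however, servers have
limited room, and the partners become known only as the application runs.

Henzinger, Neumann and Schmid~\cite{HNS} captured this tradeoff in an online
problem. Each of $\ell$ servers starts with $k=n/\ell$ vertices and has room
for $(1+\eps)k$. An adversary reveals the edges of a graph with $\ell$
connected components of size $k$, and the algorithm has to gather each
component on its own server. Their main theorem is that, for $\eps\in(0,1/2)$,
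a deterministic algorithm achieves competitive ratio
$O((\ell\log\ell\log n)/\eps)$, even in a distributed
setting~\cite[Theorems~16 and~29]{HNS}.

Their algorithm arranges the servers in a binary tree, runs majority votes
along the tree, and changes strategy when a node of the tree is overloaded. It
is analyzed by comparison with an auxiliary offline approximation algorithm.
The proof takes ten lemmas and two propositions, in addition to tools developed
for two servers. A later algorithm~\cite{HNRS} removes the factor $\log\ell$,
but it needs the sensitivity analysis of an integer program, and its ratio is
exponential in $1/\eps$.

\subsection{Our Contributions}

We give a self-contained proof of the main theorem of~\cite{HNS}, without the
factor $\log\ell$ and for all $\eps\in(0,1)$ (Theorem~\ref{thm:main}).

We keep three ideas from~\cite{HNS}: move the smaller component to the larger
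one, vote when the size of a component passes a power of two, and rebalance to
an assignment closest to the initial one. The simplification has two sources.
\emph{First,} a plain plurality vote among all servers suffices. Its winner may
have few votes, but we only need that a \emph{loser} has at most half of them,
and we apply this directly to the server chosen by the optimum. This removes
the tree and the approximation algorithm. \emph{Second,} we count the distinct
vertices that are ever moved before the first rebalancing. This single count
bounds the cost and the loads, and it shows that the optimum is expensive
whenever a server overflows. Hence no stopping criterion or change of strategy
is needed.

Two supplements follow the proof. The distributed implementation meets the
message bounds of~\cite{HNS} and avoids their additive term
$(\ell^2\log n)/\eps$. For fixed $\eps$, the ratio $O((\ell\log k)/\eps)$ can
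also be attained in polynomial time, where~\cite{HNS} obtained
$O((\ell^2\log\ell\log n)/\eps^2)$.

\subsection{Organization}

Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} proves the
main theorem. Section~\ref{sec:distributed-fast} contains the two supplements.
Section~\ref{sec:related} traces the ingredients to earlier work, and
Section~\ref{sec:conclusion} ends with an open question.

\section{Model}
\label{sec:model}

We use the model of~\cite{HNS}. There are $\ell$ servers
$S_0,\dots,S_{\ell-1}$ and a set $V$ of $n=k\ell$ vertices. We assume $k\ge2$,
as otherwise there is nothing to do, and take logarithms to base~$2$. An
\emph{assignment} maps vertices to servers, and the \emph{load} of a server is
the number of vertices mapped to it. An assignment is \emph{valid} if all loads
are at most $(1+\eps)k$, and \emph{perfectly balanced} if all loads equal~$k$.
The initial assignment $I$ is perfectly balanced. We call $I(v)$ the
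\emph{home} of~$v$.

An adversary presents a sequence of edges on $V$, called \emph{requests}, with
repetitions allowed. Together they form a graph with $\ell$ connected
components of size $k$, the \emph{ground truth components}. A request costs $1$
if its endpoints are on different servers and $0$ otherwise. After each request
the algorithm may switch to any valid assignment, paying $\alpha>1$ per moved
vertex. It must end in a \emph{perfect partitioning}, in which each server
holds exactly one ground truth component. An online algorithm is (strictly)
\emph{$\rho$-competitive} if on every input it pays at most $\rho\cdot\OPT$,
where $\OPT$ is the optimal offline cost.

Let $d(X,Y)$ be the number of vertices on which the assignments $X$ and $Y$
differ; this is a metric. Fix a perfect partitioning $F$ closest to $I$ and put
\[
  M=d(I,F),\qquad\text{so that}\qquad \OPT\ge\alpha M .
\]

\paragraph{The Role of Connected Components.}
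By a \emph{component} we mean a connected component of the graph revealed so
far. Components start as single vertices and change only by merging. Thus any
two components, even from different times, are disjoint or nested. An
assignment \emph{respects} the components if it splits none of them. Note that
$F$ respects the components at all times; we write $F(C)$ for the server on
which it places a component~$C$.

Our algorithms respect the components after every request. A request that costs
$1$ is therefore followed by at least one move, and so an algorithm with $N$
moves pays at most $(1+\alpha)N\le2\alpha N$. It remains to count moves.

\section{Online Partition for Many Servers}
\label{sec:main}

This section proves the main result.

\begin{theorem}
\label{thm:main}
For $\ell$ servers of capacity $(1+\eps)k$, where $k=n/\ell$ and
$\eps\in(0,1)$, there is a deterministic online algorithm with competitive
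ratio at most $(20\ell\log k)/\eps$. It makes at most $(10M\ell\log k)/\eps$
moves, and at most $4M\log k$ moves if $M\le\eps k/4$.
\end{theorem}

We state the algorithm in Section~\ref{sec:algorithm}, bound its moves in
Section~\ref{sec:analysis}, and combine the bounds in
Section~\ref{sec:together}.

\subsection{The Plurality Voting Algorithm}
\label{sec:algorithm}

Define $\rank(C)=\lfloor\log|C|\rfloor$. A request inside a component is
ignored. When a request joins components $A$ and $B$ with $|A|\le|B|$ into
$C=A\cup B$, the algorithm computes its next assignment as follows.

\begin{enumerate}
\item \emph{Merge step.} If $\rank(C)=\rank(B)$, place $C$ on the server
  of~$B$. Otherwise hold a \emph{vote}: place $C$ on a server that is the home
  of the largest number of vertices of~$C$.
\item \emph{Rebalancing step.} This step takes place only if some load now
  exceeds $(1+\eps)k$. Among the perfectly balanced assignments $P$ that
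  respect the components, switch to one that minimizes $d(I,P)$.
\end{enumerate}

Ties are broken by any fixed rule. Since $F$ is a candidate in every
rebalancing step, $P$ exists and
\begin{equation}
\label{eq:close}
  d(I,P)\le M.
\end{equation}
The outcome of the two steps is valid and respects the components. The
algorithm switches directly to this outcome, so it never adopts an invalid
assignment. In the analysis we count the moves of the two steps separately,
which can only overestimate.

\subsection{Analysis}
\label{sec:analysis}

We first bound how often a vertex is moved.

\begin{lemma}
\label{lem:often}
Each vertex is moved by at most $\log k$ merge steps.
\end{lemma}
\begin{proof}
We have $\rank(C)>\rank(A)$ because $|C|\ge2|A|$, and $B$ is moved only if
$\rank(C)>\rank(B)$. So whenever a merge step moves a vertex, the rank of its
component increases. This rank starts at $0$, never decreases, and is at most
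$\log k$.
\end{proof}

The key lemma bounds how many vertices are moved. The \emph{initial phase}
consists of all merge steps before the first rebalancing step, including the
one that triggers it. If there is no rebalancing step, it is the whole
execution.

\begin{lemma}
\label{lem:few}
At most $4M$ distinct vertices are moved in the initial phase.
\end{lemma}
\begin{proof}
In this phase, a component $C$ stays on one server from its creation until its
next merge. Call $C$ \emph{misplaced} if this server is not $F(C)$. Call a
vertex $v$ \emph{dirty} if $I(v)\ne F(v)$. There are $M$ dirty vertices.

We claim that a misplaced component $C$ of rank $r$ contains at least $2^{r-1}$
dirty vertices, and hence at least $|C|/4$. If $C$ is a single vertex or was
placed by a vote, then its server is the home of at least as many of its
vertices as $F(C)$ is. So at most half of the vertices of $C$ have home $F(C)$,
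and at least $|C|/2\ge2^{r-1}$ are dirty. Otherwise $C$ inherited its rank and
its server from its part $B$. As $F(B)=F(C)$, this part was misplaced too, and
the claim follows by induction.

When a vertex $v$ is moved, its old server or its new server differs from
$F(v)$. Thus every moved vertex lies in a misplaced component. Among all
misplaced components of the phase, the inclusion-maximal ones cover the moved
vertices and are pairwise disjoint. By the claim, their total size is at
most~$4M$.
\end{proof}

Finally, we charge the rebalancing steps to the merge steps.

\begin{lemma}
\label{lem:rebalance}
If the merge steps make $W$ moves in total, then the rebalancing steps make at
most $W+2MW/(\eps k)$ moves in total.
\end{lemma}
\begin{proof}
Let $P_0=I$ and let $P_1,\dots,P_R$ be the outcomes of the rebalancing steps.
Let $W_j$ be the number of moves made by merge steps between $P_{j-1}$ and the
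$j$th rebalancing step. These moves raise some load from $k$ to more than
$(1+\eps)k$. Hence $W_j>\eps k$, and $R\le W/(\eps k)$. By the triangle
inequality and~\eqref{eq:close}, the $j$th rebalancing step makes at most
\[
  W_j+d(P_{j-1},I)+d(I,P_j)\le W_j+2M
\]
moves. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Bringing It All Together: Theorem~\ref{thm:main}}
\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assignment splits no ground truth component, and no server holds two
of them because $(1+\eps)k<2k$. So it is a perfect partitioning.

Suppose that $M\le\eps k/4$. By Lemma~\ref{lem:few}, all loads in the initial
phase are at most $k+4M\le(1+\eps)k$, so no rebalancing step is ever triggered.
By Lemmas~\ref{lem:often} and~\ref{lem:few}, there are at most $4M\log k$
moves.

Suppose that $M>\eps k/4$, that is, $n<4M\ell/\eps$. Lemma~\ref{lem:often}
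gives $W\le n\log k$. By Lemma~\ref{lem:rebalance}, the number of moves is at
most
\[
  2W+\frac{2MW}{\eps k}
  \le 2n\log k+\frac{2M\ell\log k}{\eps}
  \le\frac{10M\ell\log k}{\eps}.
\]

In both cases the cost is at most $2\alpha$ times the number of moves, while
$\OPT\ge\alpha M$.
\end{proof}

\section{Distributed and Fast Algorithms}
\label{sec:distributed-fast}

We now implement the algorithm with few messages
(Section~\ref{sec:distributed}) and in polynomial time
(Section~\ref{sec:fast}). The second modification only changes how $P$ is
computed, so the two can be used together.

\subsection{Distributed Algorithm}
\label{sec:distributed}

As in~\cite{HNS}, the servers share a clock, know $\ell$ and a root server
$S_0$, and can send each other messages of $\Theta(\log n)$ bits. Moving a
vertex takes $O(1)$ messages. Requests are processed one at a time, and each is
seen by the servers of its endpoints, which can then contact each other.

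\begin{theorem}
\label{thm:distributed}
The algorithm of Theorem~\ref{thm:main} has a distributed implementation that
makes the same moves and sends $O((M\ell\log k)/\eps)$ messages. If
$M\le\eps k/4$, it sends $O(M\log k)$ messages.
\end{theorem}
\begin{proof}
Each server stores its components, with the name and home of every vertex.
Consider a merge step. If $A$ and $B$ are on different servers, these servers
compare sizes, and the names and homes in $A$ are sent to the server of~$B$.
This takes $O(|A|)$ messages, and the step moves at least $|A|$ vertices. In
either case the server of $B$ can now compute the destination of~$C$. If any
vertex is to move, it asks the destination, the only server whose load can
grow, whether it has room. If so, the moves are carried out; if not, $S_0$ is
alerted. So far we have used $O(1)$ messages per move of a merge step.

At the first alert, $S_0$ collects the current request and the state of all
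servers. From then on, every request that merges two components is reported to
$S_0$. There are fewer than $n$ such requests, so all of this takes $O(n)$
messages. It lets $S_0$ simulate the algorithm. At each alert $S_0$ computes
$P$ and orders the moves, using $O(1)$ messages per move.

The total is linear in the number of moves counted in the proof of
Theorem~\ref{thm:main}, plus $O(n)$ if there is an alert. An alert implies
$M>\eps k/4$, and hence $n<4M\ell/\eps$.
\end{proof}

Thus messages and moves obey the same asymptotic bounds for every~$\ell$. The
corresponding statement in~\cite[Theorem~29]{HNS} assumes
$\ell=O(\sqrt{\eps n})$, and its threshold for sending $O(M\log n)$ messages is
of order $\eps k/\log\ell$.

\subsection{Fast Algorithms}
\label{sec:fast}

Like~\cite[Theorem~16]{HNS}, Theorem~\ref{thm:main} places no limit on the
running time. Only the rebalancing step is hard to compute, and it can be
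approximated.

\begin{theorem}
\label{thm:fast}
For every fixed $\eps\in(0,1)$, there is a deterministic polynomial-time
algorithm with competitive ratio at most $(80\ell\log k)/\eps$.
\end{theorem}

The theorem rests on the following lemma, which we prove afterwards by standard
rounding arguments from scheduling~\cite{HS,AMZ}.

\begin{lemma}
\label{lem:approx}
For fixed $\delta\in(0,1/2)$, one can compute in polynomial time an assignment
$P$ that respects the components, has all loads at most $(1+\delta)k$, and
satisfies $d(I,P)\le8M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Rebalance using Lemma~\ref{lem:approx} with $\delta=\eps/2$.
Lemmas~\ref{lem:often} and~\ref{lem:few} are unaffected. In the proof of
Lemma~\ref{lem:rebalance} we now have $W_j>\eps k/2$, and the $j$th rebalancing
step makes at most $W_j+16M$ moves. The count in the second case of
Section~\ref{sec:together} becomes
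$2W+32MW/(\eps k)\le(40M\ell\log k)/\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $H$ place every component on the winner of its vote. Among the assignments
that respect the components, $H$ is closest to~$I$. So $d(I,H)\le M$ and
$d(H,F)\le2M$.

Call a component \emph{large} if its size exceeds $\delta k$, and \emph{small}
otherwise. Round the size of each large component down to a number
$p_i=\delta k(1+\delta)^i$ with integer $i\ge0$. The number $q$ of possible
rounded sizes depends only on~$\delta$. Let $a_{S,i}$ count the large
components of rounded size $p_i$ that $H$ places on server~$S$. Find integers
$b_{S,i}\ge0$ that minimize $\sum_{S,i}p_i\max\{a_{S,i}-b_{S,i},0\}$ subject to
\[
  \sum_S b_{S,i}=\sum_S a_{S,i}\quad\text{for all }i,
  \qquad
  \sum_i p_i\,b_{S,i}\le k\quad\text{for all }S.
\]
A dynamic program over the servers, whose state is the vector of the $q$
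partial sums of the $b_{S,i}$, does this in time $n^{O(q)}$. The counts of $F$
are feasible and have value at most $d(H,F)\le2M$. Starting from $H$, realize
the counts $b_{S,i}$ by moving, for each $i$, the surplus components to servers
with a deficit. This moves at most $(1+\delta)2M\le3M$ vertices. The result $Q$
satisfies $d(I,Q)\le4M$, and its large components occupy at most $(1+\delta)k$
on each server.

While some load exceeds $(1+\delta)k$, move a small component from that server
to a server of load less than~$k$. Such a server exists because the average
load is~$k$. A sender keeps a load above $k$, so it never receives, and a
receiver keeps a load below $(1+\delta)k$, so it never sends. The number of
moved vertices is therefore at most the total excess over $k$ of the loads of
$Q$, which is at most $d(I,Q)\le4M$. The resulting assignment is the
desired~$P$.
\end{proof}

\section{Related Work}
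\label{sec:related}

Online balanced partitioning with arbitrary requests goes back to Avin et
al.~\cite{ABLPS}. For that problem, Rajaraman and Wasim~\cite{RW} obtain the
ratio $O(k\ell\log k)$ when $\eps$ is constant. In the learning model without
augmentation, the optimal deterministic ratio is $\Theta(k\ell)$~\cite{PPS}.

Henzinger, Neumann, R\"acke and Schmid~\cite{HNRS} showed that for small
constant $\eps$ the optimal ratio in the learning model is $\Theta(\ell\log k)$
for deterministic algorithms and $\Theta(\log\ell+\log k)$ for randomized ones.
Their deterministic algorithm is a subroutine in the work of R\"acke, Schmid
and Zabrodin~\cite{RSZ} on a stronger adversary. It already uses the most
frequent home of a component, as part of a schedule governed by an integer
program. Its ratio is exponential in $1/\eps$, so it does not imply the theorem
of~\cite{HNS} for all $\eps$, and the authors ask for tight ratios with
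polynomial dependence. Theorems~\ref{thm:main} and~\ref{thm:fast} provide this
in the deterministic case, although our running time is still exponential in
$1/\eps$. The model of~\cite{HNRS} also allows final components smaller
than~$k$. Our bounds on the moves hold there too, since they only use that $F$
is perfectly balanced and respects the components.

The closest work is~\cite{HNS} itself. The reduction to counting moves is its
Lemma~1. Our Lemma~\ref{lem:often} is the classical union-by-size argument as
used there, and Lemma~\ref{lem:rebalance} condenses its Propositions~6 and~28.
The one-quarter bound inside Lemma~\ref{lem:few} adapts its Lemmas~10, 24
and~27, and its Lemmas~15 and~26 also charge moves to disjoint components. What
we add is Lemma~\ref{lem:few} as one statement about plurality votes, taken
over the whole initial phase and measured against the optimum. Together with
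Lemma~\ref{lem:often}, it replaces Sections~3.3 and~4.1--4.3 of~\cite{HNS}.
Rebalancing at a root server is also from~\cite{HNS}. Lemma~\ref{lem:approx}
follows the approximation schemes of Hochbaum and Shmoys~\cite{HS} for makespan
and of Aggarwal, Motwani and Zhu~\cite{AMZ} for load rebalancing.

\section{Conclusion}
\label{sec:conclusion}

Plurality voting and rebalancing suffice for the ratio $O((\ell\log k)/\eps)$,
and the analysis is no harder for many servers than for two. The dependence on
$\ell$ and $k$ matches the lower bound of~\cite{HNRS}. We have not determined
the joint dependence on $\eps$ and~$k$: for two servers the lower bound
of~\cite{HNS} is $\Omega(1/\eps+\log k)$, whereas the upper bound is the
product of the two terms.

\end{document}
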